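\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\bx{\mathbf{x}}
\def\ba{\mathbf{a}}

\begin{document}
\title[Griffiths singularities for low disorder RWRE]{Griffiths singularities and the absence of explicit criteria for RWRE in the low disorder regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random environment, low disorder, ballistic behavior, velocity, Griffiths singularities.}
\subjclass[2020]{60K37, 82D30, 82C41.}

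\begin{abstract}
In every dimension $d\ge 2$, the velocity of a low disorder random walk in an i.i.d. environment can be a $C^\infty$ function of the disorder strength whose Taylor series diverges at every point. We prove that this is the generic behavior among laws whose local drifts lie in a closed half-space. The curve separating the walks which are ballistic in a prescribed direction from those which are not can be just as irregular. Consequently, no expression built from finitely many local expectations gives the velocity or the asymptotic direction, or characterizes ballisticity in a prescribed direction, however small the disorder. We also show that the velocity generically has a singularity where the walk becomes nestling. The proof shows that zeros of finite perturbation determinants accumulate on the real axis, and that the resulting poles survive the average over the environment.
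\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
On $\Z$, the random walk in an i.i.d. random environment (RWRE) is governed by explicit quantities. If $\varrho$ is the ratio of the probabilities of jumping left and right, Solomon \cite{So75} showed that the walk is ballistic to the right exactly when $\E\varrho<1$, and that its velocity is then $(1-\E\varrho)/(1+\E\varrho)$.

For $d\ge2$ and uniformly elliptic laws the qualitative theory is well advanced. Kalikow's condition implies ballisticity \cite{K81,SZ99}. The weaker conditions (T), (T$'$) and (P) are equivalent to one another \cite{Sz02,BDR14,GR20}, and a recent preprint \cite{OAI26} derives ballisticity from directional transience alone. These results do not say which laws are ballistic. Explicit answers are available for special families, such as Dirichlet environments \cite{ST17}, and partial ones at low disorder. Sznitman \cite{Sz03} found sufficient conditions on the average drift, which were extended by Ram\'\i rez and Saglietti \cite{RS19} and by Fukushima and Ram\'\i rez \cite{FR19}. Sabot \cite{Sa04} computed the first terms of an expansion of the velocity; see also \cite{CR17}.

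Ram\'\i rez and Saglietti \cite{RS19} take two problems as their motivation. One is the lack of formulas for the velocity and the asymptotic direction. The other is to characterize explicitly the small disorders which produce ballistic behavior, which they study in a fixed coordinate direction. We show that, in a precise sense, there is no such formula and no such characterization of ballisticity in a fixed direction.

The obstruction is a failure of analyticity. The mechanism is the one discovered by Griffiths \cite{Gr69} in diluted ferromagnets: the environment contains arbitrarily large, very rare regions which look like a critical medium, and their Yang--Lee zeros \cite{YL52} approach the real axis. Such singularities are expected in many disordered systems but have been proved in few; see the discussion in \cite{GG21}. Traps alone do not produce them. The speed is analytic throughout the ballistic phase on $\Z$, by Solomon's formula (see also \cite{FS18}), and on Galton--Watson trees \cite{BT20}. We know of no earlier proof of a singularity inside the ballistic phase of a uniformly elliptic i.i.d. RWRE.

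\subsection{The model}
Fix $d\ge2$ and write $|x|$ for the $\ell^1$-norm. A field $b=(b(x))_{x\in\Z^d}$ with values in $[-1,1]^d$ defines the environment
\begin{equation}\label{eq:env}
\omega(x,e):=\frac1{2d}+\frac{b(x)\cdot e}{4d},\qquad x,e\in\Z^d,\ |e|=1 .
\end{equation}
Its local drift at $x$ is $b(x)/2d$, and $\omega(x,e)\ge\kappa:=1/4d$. The quenched law $P_{x,\omega}$ is that of the Markov chain $(X_n)$ which starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. When the $b(x)$ are i.i.d. under $\PP$, the annealed law is $P_x:=\E P_{x,\omega}$. The walk is \emph{ballistic in direction} $\ell$ if $\liminf_n X_n\cdot\ell/n>0$ holds $P_0$-a.s.

Let $H:=[0,1]\times[-1,1]^{d-1}$, let $H^\circ$ be its interior, and let $H_\eta:=\{\xi\in H:\xi\cdot e_1\ge\eta\}$. We denote by $\cM$ the set of probability measures $\mu$ on $H$ with $\int\xi\cdot e_1\,d\mu>0$, with the weak topology. It is an open subset of a compact metric space. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\cM$. The measures supported in some $H_\eta$ with $\eta>0$ form a dense subset $\cM_+$; they give non-nestling walks.

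Given $\mu\in\cM$, let $(\xi(x))_{x\in\Z^d}$ be i.i.d. with law $\mu$. Our main object is the family
\begin{equation}\label{eq:S}
b(x)=\epsilon\,\xi(x),\qquad 0<\epsilon<1 .
\end{equation}
Here $|\omega(x,e)-\frac1{2d}|\le\frac{\epsilon}{4d}$, so that $\epsilon$ measures the disorder as in \cite{RS19}. No local drift points backwards, so Kalikow's condition holds in direction $e_1$. Hence $X_n/n$ converges $P_0$-a.s. to a deterministic velocity $v=(v_1,\dots,v_d)$ with $v_1>0$.

\subsection{Main results}
We call a $C^\infty$ function \emph{singular} at a point if its Taylor series there has radius of convergence zero.

\begin{theorem}\label{thm1}
Let $d\ge2$ and consider the family \eqref{eq:S}. For every $\mu\in\cM$ the velocity is a $C^\infty$ function of $\epsilon\in(0,1)$, and for $\mu\in\cM_+$ it is real analytic. For generic $\mu\in\cM$, both $v_1$ and $v_2/v_1$ are singular at every $\epsilon\in(0,1)$.
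\end{theorem}

Thus perturbation theory diverges at every positive value of the disorder. The second result shows the same for the threshold of ballisticity in a fixed direction.

\begin{theorem}\label{thm2}
Let $d\ge2$ and $0<\epsilon_1<\epsilon_2<1$. There are a line segment $(\nu_h)_{|h|\le h_0}$ in $\cM$ and a $C^\infty$ function $h_c:[\epsilon_1,\epsilon_2]\to(-h_0,h_0)$ such that:
\begin{enumerate}
\item[(i)] the walk \eqref{eq:S} with $\mu=\nu_h$ is ballistic in direction $e_2$ if and only if $h>h_c(\epsilon)$;
\item[(ii)] $h_c$ is singular at every point.
\end{enumerate}
\end{theorem}

In our construction the average local drift in direction $e_2$ is $\epsilon(h+\mathrm{const})/2d$. The critical value of the average drift is therefore also smooth and everywhere singular.

We now say what we mean by explicit. An \emph{observable} of an i.i.d. law is a function
\[
y\longmapsto\E\,f\big(y,\omega(x_1),\dots,\omega(x_m)\big),\qquad y\in[0,1]^k,
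\]
where $k,m\ge0$ and $f$ is real analytic near $[0,1]^k\times\mathcal P_\kappa^m$. Here $\mathcal P_\kappa$ is the set of probability vectors with all entries at least $\kappa$. A condition on the law is \emph{explicit} if it can be written with finitely many observables and real constants, the symbols $+,\times,\exp,<,=$, logical connectives, and quantifiers over real variables. A formula is explicit if its graph can be written in this way. Solomon's criterion and formula are of this form. So are Kalikow's one-site criterion, the mean--variance criterion of \cite{RS19}, and the criteria of \cite{Sz02,BDR14} on any fixed box.

\begin{cor}\label{cor}
Let $d\ge2$ and $\epsilon_0\in(0,1)$, and consider the i.i.d. laws with $|\omega(x,e)-\frac1{2d}|\le\frac{\epsilon_0}{4d}$. No explicit condition is equivalent, on this class, to ballisticity in a given coordinate direction. No explicit formula gives the velocity, or the asymptotic direction, of all its members which satisfy Kalikow's condition.
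\end{cor}

For the last result we fix $\epsilon\in(0,1)$ and add a uniform drift:
\begin{equation}\label{eq:D}
b(x)=\epsilon\,\xi(x)+\lambda e_1,\qquad 0\le\lambda<1-\epsilon .
\end{equation}
A generic $\mu$ has full support. The walk is then non-nestling for $\lambda>0$, and would be nestling, though still ballistic, for small $\lambda<0$. This change is a phase transition of infinite order.

\begin{theorem}\label{thm3}
Let $d\ge2$ and consider the family \eqref{eq:D}. For every $\mu\in\cM$ the velocity is $C^\infty$ in $\lambda\in[0,1-\epsilon)$ and real analytic for $\lambda>0$. For generic $\mu\in\cM$, $v_1$ is singular at $\lambda=0$.
\end{theorem}

These results have two limitations. First, the walks in Theorem \ref{thm2} all move ballistically in direction $e_1$. We do not decide whether the set of laws with $v=0$ admits an explicit description. Second, our singular laws are marginally nestling and are obtained from Baire's theorem. We expect the same behavior for strictly nestling laws, including finitely supported ones, but do not prove it.

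The proof proceeds by contradiction. Suppose that the velocity is analytic in a fixed complex region for an open set of laws. Then so are its derivatives of all orders with respect to the densities of added impurities. For non-nestling laws these derivatives are analytic in $\mu$, in a domain which does not depend on their order. This lets us move $\mu$ to a point mass while keeping a fixed region of analyticity. At a point mass the derivatives are sums over finite clusters of impurities. We show that the terms of these sums have poles arbitrarily close to the real axis, and that the poles cannot all cancel.

The transfer of analyticity from one variable to another is the method of Bernstein and Siciak \cite{Si69}. The use of Baire's theorem to obtain everywhere divergent Taylor series goes back to \cite{SaZe55}.

Section \ref{sec:prelim} collects the estimates on regeneration times and Green's functions. Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3} contain the proofs of Theorem \ref{thm1}, of Theorem \ref{thm2} and its corollary, and of Theorem \ref{thm3}.

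\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We treat \eqref{eq:S} and \eqref{eq:D} together by writing $b(x)=T_t\xi(x)$, where
\[
T_t\xi:=\beta(t)e_1+\alpha(t)(\xi-e_1).
\]
For \eqref{eq:S} we take $t=\epsilon$ and $\alpha=\beta=t$. For \eqref{eq:D} we take $t=\lambda$, $\alpha=\epsilon$ and $\beta=\epsilon+t$. The letter $J$ always denotes a nondegenerate compact interval of admissible values of $t$.

The point mass $\delta_{e_1}$ gives a homogeneous walk with velocity $\bar v:=\beta e_1/2d$. For a fixed $\ell\in\{e_1,e_2\}$ we study
\[
V(\mu,t):=\frac{(v-\bar v)\cdot\ell}{v_1}.
\]
This equals $v_2/v_1$ if $\ell=e_2$. If $\ell=e_1$ it equals $1-\beta/(2dv_1)$, which is singular exactly where $v_1$ is.

We write $Y_n:=X_n\cdot e_1$ and call $x\cdot e_1$ the \emph{level} of $x$. For a nearest neighbor path $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\gamma_0=0$, put $|\gamma|:=n$, $X(\gamma):=\gamma_n$, $Y(\gamma):=\gamma_n\cdot e_1$ and $R(\gamma):=\{\gamma_0,\dots,\gamma_{n-1}\}$. Its quenched probability is denoted by $\omega(\gamma)$, and its annealed probability is
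\begin{equation}\label{eq:w}
w_{\mu,t}(\gamma):=\prod_{x\in R(\gamma)}\int\prod_{k<n:\,\gamma_k=x}\Big(\frac1{2d}+\frac{T_t\xi\cdot(\gamma_{k+1}-\gamma_k)}{4d}\Big)\,d\mu(\xi).
\end{equation}
This expression also makes sense for complex $t$ and complex measures $\mu$.

\subsection{Regeneration times}
We recall the construction of Sznitman and Zerner \cite{SZ99}. Let $D:=\inf\{n:Y_n<Y_0\}$, and let $\tau$ be the first $n\ge1$ such that $Y_k<Y_n\le Y_m$ for all $k<n\le m$. One finds $\tau$ by successive \emph{trials}. The first starts when level $1$ is reached. A trial fails when the walk goes below its starting level, and the next one starts when the walk next reaches a new record level. Then $\tau$ is the start of the first trial which does not fail.

Let $\Gamma_0$ be the set of possible values of $(X_0,\dots,X_\tau)$, and let $\Gamma\subset\Gamma_0$ consist of the paths which avoid negative levels. Neither set depends on the law. For $\gamma\in\Gamma_0$,
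\begin{equation}\label{eq:first}
P_{0,\omega}\big((X_0,\dots,X_\tau)=\gamma\big)=\omega(\gamma)\,P_{X(\gamma),\omega}(D=\infty),
\end{equation}
and the two factors are independent under $\PP$. If $Y_n\to\infty$ a.s., then by \cite{SZ99} the annealed walk is a concatenation of independent blocks. The first block has law proportional to $w_{\mu,t}$ on $\Gamma_0$, and the others have law $w_{\mu,t}$ on $\Gamma$. When the blocks have finite mean duration, this gives
\begin{equation}\label{eq:V}
v=\frac{\sum_\Gamma w_{\mu,t}(\gamma)X(\gamma)}{\sum_\Gamma w_{\mu,t}(\gamma)|\gamma|},\qquad
V(\mu,t)=\frac{\sum_\Gamma w_{\mu,t}(\gamma)\,(X(\gamma)-|\gamma|\bar v)\cdot\ell}{\sum_\Gamma w_{\mu,t}(\gamma)\,Y(\gamma)} .
\end{equation}
We need moment bounds which are uniform in the law.

\begin{lemma}\label{lem:mom}
For each $k$, the sum $\sum_{\Gamma_0}w_{\mu,t}(\gamma)|\gamma|^k$ is locally bounded in $(\mu,t)$, $\mu\in\cM$. The functions $v$ and $V$ are $C^\infty$ in $t$, and all their derivatives are continuous in $(\mu,t)$. The same holds jointly in $(t,h)$ for the laws $\mu+h(\delta_a-\delta_{a'})$, as long as their masses at $a$ and $a'$ stay bounded away from $0$.
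\end{lemma}

\begin{proof}
Suppose that $\E\, b(0)\cdot e_1\ge\eta>0$. All estimates below depend only on $d$ and $\eta$. Let $m:=\lceil(\log n)^{2/3}\rceil$. A site has $b\cdot e_1\ge\eta/2$ with probability at least $\eta/2$, and a ball of radius $m$ contains at least $m^2$ sites. So, outside an event of probability $Cn^{2d}e^{-\eta m^2/2}$, every $x$ with $|x|\le2n^2$ is within distance $m$ of such a site. As no drift points backwards, the expected increase of $Y$ in $m+1$ steps from $x$ is then at least $\kappa^m\eta/4d=n^{-o(1)}$. By Azuma's inequality,
\begin{equation}\label{eq:az}
\sup_{i\le n^2}P_0(Y_{i+n}\le Y_i)\quad\text{decays faster than any power of }n.
\end{equation}
Hence so does the probability of the complement of
\[
\mathcal A_n:=\{Y_j>Y_i\text{ whenever }i\le n\text{ and }j\ge i+\sqrt n\}.
\]
In particular $Y_n\to\infty$ a.s. By \eqref{eq:az} there is $n_0$ with $P_0(\inf_nY_n\ge-n_0)\ge\frac12$. Forcing $n_0$ initial steps in direction $e_1$ gives $P_0(D=\infty)\ge\kappa^{n_0}/2$.

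On $\mathcal A_n$, if a trial starts before time $n-\sqrt n$ and fails, the next starts at most $2\lceil\sqrt n\rceil$ steps later. For large $n$, the event $\mathcal A_n\cap\{\tau>n\}$ thus forces the first $\lfloor\sqrt n/5\rfloor$ trials to fail. Each trial starts at the edge of an unexplored half-space, so this has probability at most $P_0(D<\infty)^{\lfloor\sqrt n/5\rfloor}$. Together with \eqref{eq:first}, this proves the first claim.

By ellipticity, any derivative of order $k$ of $w_{\mu,t}(\gamma)$ in $t$, or in $(t,h)$, is bounded by $(C|\gamma|)^kw_{\mu,t}(\gamma)$. It is also continuous in $\mu$ for the weak topology. The series in \eqref{eq:V} therefore converge locally uniformly together with all their derivatives.
\end{proof}

\subsection{Dependence on the law}
The point of the next lemma is that the rate $c$ does not depend on $N$ or $\delta$. This would be false with $|\gamma|$ in place of $|R(\gamma)|$.

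\begin{lemma}\label{lem:range}
For each $\eta\in(0,1]$ there is $c=c(\eta)>0$ with the following property. Given $N\ge0$ and $\delta>0$ there is $C<\infty$ such that, whenever $b(x)\in H_\delta$ for all $x$ and $b(x)\in H_\eta$ for all but at most $N$ sites,
\[
\sum_{\gamma\in\Gamma_0}\omega(\gamma)e^{c|R(\gamma)|}\le C.
\]
If $N=0$, the same holds with $|\gamma|$ in place of $|R(\gamma)|$.
\end{lemma}

\begin{proof}
Call the sites with $b(x)\notin H_\eta$, and their levels, \emph{exceptional}. Define $\theta>0$ by $e^{-2\theta}=(2-\eta)/(2+\eta)$. The ratio $\omega(x,-e_1)/\omega(x,e_1)$ is at most $1$ everywhere, and at most $e^{-2\theta}$ at the other sites. Constants $C,C_1$ may depend on $\eta$, $N$ and $\delta$.

Choose $\Delta_i>0$, $i\in\Z$, so that $\Delta_i/\Delta_{i-1}$ equals $1$ if level $i$ is exceptional and $e^{-2\theta}$ otherwise. Put $S(j):=\sum_{i\ge j}\Delta_i$. Then $S(Y_n)$ is a supermartingale. So, for $x$ on level $j$,
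\begin{equation}\label{eq:back}
P_{x,\omega}(\text{the walk reaches level }j-k)\le S(j)/S(j-k)\le e^{-2\theta(k-N)} .
\end{equation}
The same bound with $\delta$ in place of $\eta$ and $N=0$ shows that $P_{x,\omega}(D=\infty)\ge1/C$. It follows that the expected time spent on any level, from any starting point, is at most $C$. By \eqref{eq:first} it also suffices to bound the exponential moment under $P_{0,\omega}$.

\emph{Step 1: the height $Y_\tau$.} Call a trial started on level $j$ \emph{good} if none of the levels $j,\dots,j+M$ is exceptional. Let $\pi_k$ be the probability that a trial reaches level $j+k$ and then fails. For a good trial, splitting the sum $S(j+k)$ at $j+M$ gives
\[
\pi_k\le S(j+k)/S(j-1)\le e^{-2\theta(k+1)}+Ce^{-\theta(k+M)},\qquad k\ge0,
\]
with $C$ independent of $M$. If the next trial starts on level $j+A$, then
\[
E_\omega[e^{aA};\text{the trial fails}]\le\pi_0+(e^a-1)\sum_{k\ge0}e^{ak}\pi_k .
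\]
Choose $a\in(0,\theta)$ small, depending only on $\theta$, and then $M$ large. The right side is then at most some $r<1$ for good trials. By \eqref{eq:back} it is at most $C$ for all trials. At most $N(M+1)$ trials are not good, because their starting levels increase. Summing over the number of failures gives $E_{0,\omega}e^{aY_\tau}\le C$.

\emph{Step 2: the range.} Let $P$ be the transition operator and $f_0(x):=e^{-\theta x\cdot e_1}$. At non-exceptional sites $Pf_0\le(1-c_1)f_0$, where $c_1:=\kappa(1-e^{-\theta})^2$. Put $f:=\sum_{n\ge0}P^nf_0$. By \eqref{eq:back} and the bound on the time spent on a level, $f_0\le f\le C_1f_0$. Let $m(x)$ be the distance from $x$ to the exceptional sites. Stopping the walk at its first visit to them, we get
\[
f(x)\le\big(c_1^{-1}+C_1(1-c_1)^{m(x)}\big)f_0(x).
\]
Hence $f\le2f_0/c_1$ outside a set $W$ with $|W|\le C$, which is empty if $N=0$. Now $Pf=f-f_0$ is at most $f$ everywhere, and at most $(1-c_1/2)f$ outside $W$. If $L_n$ is the time spent outside $W$ before time $n$, it follows that $f(X_n)e^{c_1L_n/2}$ is a supermartingale. Stopping it on level $j$ gives
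\[
P_{0,\omega}(L_\tau\ge n)\le P_{0,\omega}(Y_\tau>j)+C_1e^{\theta j-c_1n/2}.
\]
Take $j=\lfloor c_1n/4\theta\rfloor$ and use Step 1. This gives an exponential tail whose rate depends only on $d$ and $\eta$. At most $L_\tau+|W|$ sites are visited before $\tau$, and $L_\tau=\tau$ if $N=0$.
\end{proof}

Let $\cU(\eta,r)$ be the set of complex measures on $H_\eta$ of total mass $1$ whose distance, in the total variation norm $\|\cdot\|$, to some probability measure on $H_\eta$ is less than $r$. A function on a product $U\times J$ will be called \emph{regular} if it is bounded, holomorphic in the first variable and continuous in the second. For measures, holomorphic means holomorphic on finite-dimensional affine subspaces. Given $\ba=(a_1,\dots,a_N)\in(H^\circ)^N$, put
\begin{equation}\label{eq:Va}
V^{\ba}(\mu,t):=\frac{\partial^N}{\partial p_1\cdots\partial p_N}\,V\Big(\mu+\sum_{i=1}^Np_i(\delta_{a_i}-\delta_{e_1}),\,t\Big)\Big|_{p=0}.
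\end{equation}

\begin{lemma}\label{lem:hol}
Given $J$ and $\eta\in(0,1]$ there is $r>0$ such that $V$, and $V^{\ba}$ for every $N$ and $\ba$, extend to regular functions on $\cU(\eta,r)\times J$. Moreover, \eqref{eq:V} is jointly holomorphic in the measure and in $t$ near each real point of this set at which the measure is positive.
\end{lemma}

\begin{proof}
There is $\eta'>0$ with $T_tH_\eta\subset H_{\eta'}$ for $t\in J$. Let $c:=c(\eta')$. By \eqref{eq:w},
\[
|w_{\nu,t}(\gamma)|\le\|\nu\|^{|R(\gamma)|}\,w_{|\nu|/\|\nu\|,t}(\gamma).
\]
Replacing $t$ on the left by a complex $t'$ costs a further factor $(1+C|t-t'|)^{|\gamma|}$. By Lemma \ref{lem:range} with $N=0$, the series in \eqref{eq:V} converge uniformly for $\|\nu\|\le e^{c/4}$ and $|t-t'|$ small. Their denominators are at least $1$ for probability measures. By Cauchy's estimate they have modulus at least $\frac12$ on $\cU(\eta,r)\times J$ if $r$ is small. This proves the claims about $V$. Applied with a smaller $\eta$, it also justifies differentiating term by term in \eqref{eq:Va}.

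The function $V^{\ba}$ is a polynomial in mixed derivatives of the two series, divided by a power of the denominator. Such a derivative, in $n\le N$ of the variables $p_i$, acts on $n$ distinct factors of \eqref{eq:w}. The differentiated series are thus dominated by multiples of $2^n$ sums of the form
\[
\sum_{x_1,\dots,x_n}\E^{\bx}\sum_{\gamma\in\Gamma:\ x_1,\dots,x_n\in R(\gamma)}|\gamma|\,e^{c|R(\gamma)|/4}\,\omega(\gamma).
\]
Under $\E^{\bx}$, each $\xi(x_i)$ is fixed at $a_i$ or $e_1$, and the other sites have law $|\nu|/\|\nu\|$. In the inner sum $|R(\gamma)|\ge\max_i|x_i|$, so
\[
|\gamma|\,e^{c|R(\gamma)|/4}\le e^{-c\max_i|x_i|/4}\big(|\gamma|^2+e^{c|R(\gamma)|}\big).
\]
By Lemma \ref{lem:range} the sums are bounded uniformly in $\nu$ and $t$. The same is true with an extra factor $|\gamma|$, so they converge uniformly.
\end{proof}

\subsection{Propagation of analyticity}
Write $J=[m-l,m+l]$. For $\rho>1$ let $\cE_\rho\subset\C$ be the open ellipse with foci $m\pm l$ and sum of semi-axes $l\rho$. We say that a function on $J$ \emph{extends} to $\cE_\rho$ if it has a holomorphic extension there. Its Chebyshev coefficients are
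\[
c_k(f):=\frac1\pi\int_0^{2\pi}f(m+l\cos\varphi)\cos(k\varphi)\,d\varphi .
\]
We use Bernstein's theorem \cite[Chapter 8]{Tr13}. If $f$ extends to $\cE_\rho$ with $|f|\le M$, then $|c_k(f)|\le2M\rho^{-k}$. Conversely, a continuous $f$ with $c_k(f)=O(\rho^{-k})$ extends to $\cE_\rho$.

\begin{lemma}\label{lem:prop}
Let $U\subset\C^n$ be open and connected, let $B\subset U$ be a nondegenerate closed cube of $\R^n$, and let $z\in U$. There is $\vartheta=\vartheta(U,B,z)>0$ such that, if $f$ is regular on $U\times J$ and
\[
\sup_{z'\in B}|c_k(f(z',\cdot))|=O(\rho^{-k}),
\]
then $f(z,\cdot)$ extends to $\cE_{\rho^\vartheta}$. If $U\subset\C$ is a disc centered at $z=1$, one can choose $B\subset U\cap(0,1)$ so that $\vartheta$ is arbitrarily close to $1$.
\end{lemma}

\begin{proof}
The two-constants theorem gives $|u(z)|\le(\sup_B|u|)^\vartheta(\sup_U|u|)^{1-\vartheta}$ for all bounded holomorphic $u$. For $n=1$, $\vartheta$ is the harmonic measure of $B$ in $U\setminus B$ seen from $z$ \cite[Section 4.3]{Ra95}. For $n>1$ one applies this to one variable at a time along a chain of polydiscs. Now take $u(z')=c_k(f(z',\cdot))$. For the last claim, slide an interval of fixed small length towards $1$, and use that the endpoint of a slit is a regular boundary point.
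\end{proof}

\subsection{Green's functions and determinants}
Let $G_t$ be the Green's function of the homogeneous walk $b\equiv\beta(t)e_1$.

\begin{lemma}\label{lem:green}
There are an ellipse $\cO=\cE_{\rho_0}$ and $z_0\in(0,1)$ such that each $G_t(x,y)$ extends to $\cO$ and
\[
|z^{(y-x)\cdot e_1}G_t(x,y)|\le Ce^{-c|x-y|},
\]
uniformly for $t\in\cO$ and $z$ in compact subsets of $(z_0,1)$.
\end{lemma}

\begin{proof}
For real $t$ near $J$ and $z<1$ close to $1$, the Fourier transform of $x\mapsto z^{x\cdot e_1}G_t(0,x)$ at $k\in[-\pi,\pi]^d$ is
\[
\frac{d}{\varpi+1-\cosh u-\frac\beta2\sinh u},\qquad u:=\log z+ik_1,\quad\varpi:=\sum_{j\ge2}(1-\cos k_j).
\]
For $t\in J$ and $z=1$ the denominator vanishes only at $k=0$. By compactness, for complex $t$ near $J$ and $z$ near $1$ it can vanish only when $u$ and $\varpi$ are small. The implicit function theorem then gives $u=(2\varpi/\beta)(1+O(\varpi))$. This has nonnegative real part, which is impossible when $z<1$. The Fourier transform is therefore analytic in $(t,k)$, and its Fourier coefficients decay exponentially. By uniqueness of continuation, the resulting extension of $G_t$ does not depend on $z$.
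\end{proof}

We take $\cO$ so thin that $\beta(t)>0$ and $T_tH\subset[-1,1]^d$ for real $t\in\cO$. A \emph{cluster} of size $N$ consists of distinct sites $\bx=(x_1,\dots,x_N)$ and values $\ba\in H^N$. It describes the environment with $\xi(x_i)=a_i$ and $\xi=e_1$ elsewhere. For $t\in\cO$ define
\[
K_{ij}:=\frac{\alpha(t)}{4d}\sum_{|e|=1}\big((a_i-e_1)\cdot e\big)\,G_t(x_i+e,x_j),\qquad
K^z_{ij}:=z^{(x_j-x_i)\cdot e_1}K_{ij},
\]
and
\[
Z(\bx,\ba,t):=\det(I-K)=\det(I-K^z).
\]
By Lemma \ref{lem:green},
\begin{equation}\label{eq:Kdecay}
|K^z_{ij}|\le Ce^{-c|x_i-x_j|}
\end{equation}
for $z$ in compact subsets of $(z_0,1)$.

For real $t$, let $G'$ be the Green's function of the cluster environment, which is finite. Let $\Xi$ be the difference between its transition matrix and the homogeneous one. Then $K$ is the restriction of $\Xi G_t$ to $\bx$, and
\begin{equation}\label{eq:res}
G'=G_t+G_t\Xi G'=G_t+G'\Xi G_t .
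\end{equation}
It follows that the restriction of $I+\Xi G'$ to $\bx$ is an inverse of $I-K$. Deforming all the $a_i$ to $e_1$, we see that
\begin{equation}\label{eq:pos}
Z(\bx,\ba,t)>0\qquad\text{for real }t\in\cO .
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec:1}

The first two claims of the theorem follow from Lemmas \ref{lem:mom} and \ref{lem:hol}. We prove the third in four parts. The first three parts apply to both families \eqref{eq:S} and \eqref{eq:D}.

\subsection{Zeros near the real axis}
The critical media behind our singularities are periodic laminates with zero velocity.

\begin{proposition}\label{prop:zeros}
Let $t_0\in J$. Suppose that there are $\xi_0,\xi_1,\xi_2\in H$ and a coordinate vector $e_i$ such that $T_t\xi_j=s_j(t)e_i$ for all $t$, and such that
\[
\prod_{j}(2+s_j(t))-\prod_{j}(2-s_j(t))
\]
has a simple zero at $t_0$. Then every complex neighborhood of $t_0$ contains a zero of $Z(\bx,\ba,\cdot)$ for some cluster with values in $H^\circ$.
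\end{proposition}

For the family \eqref{eq:S} the hypothesis holds at every $t_0\in(0,1)$. Indeed, let $\psi(s):=\log\frac{2+s}{2-s}$ and choose $u\in(0,1)$ with $\psi(t_0)=2\psi(ut_0)$. Take $\xi_0=e_2$ and $\xi_1=\xi_2=-ue_2$. The power series of $\psi$ has nonnegative coefficients and is not a monomial, so $s\psi'(s)/\psi(s)$ is strictly increasing. Hence $\psi(t)-2\psi(ut)$ has positive derivative at $t_0$.

\begin{proof}
The \emph{laminate} is the environment with $\xi(x)=\xi_j$ when $x\cdot e_i\equiv j\pmod 3$. Let $Z_n$ be the determinant of the cluster which agrees with it on a cube $\Lambda_n$ of side $n$. By \eqref{eq:pos} and Hurwitz's theorem, a zero of $Z_n$ persists when the values are moved slightly into $H^\circ$. So suppose that no $Z_n$ vanishes in some disc in $\cO$ centered at $t_0$.

The roots $Z_n^{1/n^d}$, taken positive on the real axis, are then holomorphic in this disc. They are uniformly bounded, by \eqref{eq:Kdecay} and the inequality $|\det M|\le\prod_i\sum_j|M_{ij}|$. By Montel's theorem, if $n^{-d}\log Z_n$ converges on the real axis, its limit is analytic at $t_0$. We compute this limit and show that it is not even smooth.

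\emph{Step 1: the limit.} Fix a real $t$. Let $P$ and $\bar P$ be the transition matrices of the cluster and of the homogeneous environment, and let a subscript denote restriction to a finite set. Then $Z_n$ is the limit of $\det(I-P_A)/\det(I-\bar P_A)$ as $A\uparrow\Z^d$. By Cramer's rule, deleting a site $x$ from $A$ multiplies $\det(I-P_A)$ by $(I-P_A)^{-1}(x,x)\ge1$.

Delete one by one the sites at $\ell^\infty$-distance $1$ from $\Lambda_n$. Start with one on the highest level, and proceed so that each later site is adjacent to an earlier one. The first factor is bounded uniformly in $n$, and the others are at most $1/\kappa$. After these deletions both determinants factor, and their exterior factors agree. Thus
\[
\log Z_n=\log\det(I-P_{\Lambda_n})-\log\det(I-\bar P_{\Lambda_n})+O(n^{d-1}).
\]
We now use the loop expansion $\log\det(I-P_{\Lambda_n})=-\sum_{m\ge1}m^{-1}\operatorname{Tr}P_{\Lambda_n}^m$. Let $r_m$ be the $m$-step return probability of the laminate, averaged over a period. Along multiples $n$ of $3$, the quantity $n^{-d}\operatorname{Tr}P_{\Lambda_n}^m$ is at most $r_m$ and converges to $r_m$. So $n^{-d}\log\det(I-P_{\Lambda_n})\to f(t):=-\sum_mr_m/m$.

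Put $p_j^\pm:=(2\pm s_j)/4d$. Return probabilities do not change if both jump probabilities between layers $j$ and $j+1$ are replaced by $(p_j^+p_{j+1}^-)^{1/2}$. The Fourier transform turns the resulting periodic matrix into Hermitian $3\times3$ matrices $M(k)$ of norm at most $1$, and $3r_m$ is the average of $\operatorname{Tr}M(k)^m$. By Abel summation,
\[
f(t)=\frac13\int_{[-\pi,\pi]^d}\log\Theta(t,k)\,\frac{dk}{(2\pi)^d},\qquad\Theta:=\det(I-M).
\]
Set $A_\pm:=\prod_jp_j^\pm$, $S:=\sum_jp_j^+p_{j+1}^-<3/d^2$ and $y:=d^{-1}\sum_{j\ne i}(1-\cos k_j)$. Since $p_j^++p_j^-=1/d$, we have $d^{-3}-S/d=A_++A_-$, and so
\begin{align*}
\Theta&=(y+1/d)^3-S(y+1/d)-2\sqrt{A_+A_-}\cos k_i\\
&=\big(\sqrt{A_+}-\sqrt{A_-}\big)^2+2\sqrt{A_+A_-}\,(1-\cos k_i)+y\big(y^2+3y/d+3/d^2-S\big).
\end{align*}
The same computation applies to the homogeneous environment, with $i=1$ and $s_j=\beta$. There $A_+\ne A_-$, so $\Theta$ never vanishes and the limit is analytic in $t$. It remains to show that $f$ is not smooth at $t_0$.

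\emph{Step 2: the singularity.} By hypothesis, $\Theta(t,k)$ is comparable to $(t-t_0)^2+|k|^2$ for $t$ near $t_0$. Moreover
\[
\eta^{-2}\Theta(t_0+\eta s,\eta k)\longrightarrow cs^2+Q(k)\qquad(\eta\to0),
\]
where $c>0$ and $Q$ is a positive definite quadratic form. Since $|\partial_t\Theta|\le C\sqrt\Theta$, we also have $|\partial_t^{2d}\log\Theta|\le C|k|^{-2d}$. Write $\nabla_\eta u(t):=u(t+\eta)-2u(t)+u(t-\eta)$. Rescaling $k$ by $\eta$ gives
\begin{equation}\label{eq:sing}
\eta^{-d}\,\nabla_\eta^df(t_0)\longrightarrow\frac1{3(2\pi)^d}\int_{\R^d}\nabla_1^d\log\big(cs^2+Q(k)\big)\Big|_{s=0}\,dk .
\end{equation}
Here we used dominated convergence, with the bound $C(1+|\log|k||)$ for $|k|\le1$ and $C|k|^{-2d}$ for $|k|\ge1$. The integrand in \eqref{eq:sing} equals
\[
-\int_0^\infty e^{-uQ(k)}\,\nabla_1^de^{-ucs^2}\Big|_{s=0}\,\frac{du}u .
\]
A Gaussian has a positive Fourier transform, and $\nabla_1$ has a nonpositive symbol. So this expression has the strict sign of $(-1)^{d+1}$ for every $k\ne0$, and the limit in \eqref{eq:sing} is not zero. If $f$ were $C^{2d}$ near $t_0$, the left side would be $O(\eta^d)$.
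\end{proof}

\subsection{The derivatives at a homogeneous environment}
For $\ba\in(H^\circ)^N$ put
\[
g(\ba,t):=\frac{\beta(t)}{2d}\,V^{\ba}(\delta_{e_1},t).
\]
For a cluster let
\[
F(\bx,\ba,z,t):=\mathbf 1^{\mathsf T}(I-K^z)^{-1}\phi,\qquad\phi_i:=\frac{\alpha(t)}{2d}(a_i-e_1)\cdot\ell,
\]
where $\mathbf 1$ is the vector of ones. Let $\mathcal X$ be the set of $N$-tuples of distinct sites with $x_N=0$, and let $\mathcal X_L$ be the finite subset of those with diameter at most $L$. We say that an ellipse $\cE_\rho\subset\cO$ is \emph{$N$-free} if $Z$ has no zero in it for any cluster of size less than $N$ with values in $H^\circ$.

\begin{proposition}\label{prop:cluster}
Let $\cE_\rho$ be $N$-free, let $1<\rho'<\rho$, and let $\mathcal K\subset H^\circ$ be compact. For all large $L$ and all $\ba\in\mathcal K^N$, the function
\[
g(\ba,t)-\sum_{\bx\in\mathcal X_L}F(\bx,\ba,1,t)
\]
extends to $\cE_{\rho'}$. For $N=1$ one has exactly
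\begin{equation}\label{eq:one}
g(a,t)=\frac{\phi_1}{1-K_{11}}.
\end{equation}
\end{proposition}

Since $G_t$ decays slowly in the direction of the drift, sums over all clusters need not converge absolutely when $z=1$. We sum at $z<1$, and reach $z=1$ through Lemma \ref{lem:prop}.

\begin{proof}
\emph{Step 1: a generating function.} Let $\mu_p:=\delta_{e_1}+\sum_ip_i(\delta_{a_i}-\delta_{e_1})$, with small $p_i\ge0$. There is $z_1\in(z_0,1)$ such that, for each $z\in(z_1,1)$, $E_{0,\omega}z^{Y_n}$ decays exponentially, uniformly over $t\in J$ and over the environments with values in $\{e_1,a_1,\dots,a_N\}$. For such $z$ and the law $\mu_p$ define
\[
\Psi(z,p,t):=(1-z)\sum_{n\ge0}E_0\big[z^{Y_n}(X_{n+1}-X_n-\bar v)\cdot\ell\big].
\]
Let $A(\gamma):=\sum_{n<|\gamma|}z^{\gamma_n\cdot e_1}(\gamma_{n+1}-\gamma_n-\bar v)\cdot\ell$. Let $\langle\cdot\rangle_0$ and $\langle\cdot\rangle$ be the normalized averages over $\Gamma_0$ and $\Gamma$ with weights $w_{\mu_p,t}$. Summing over regeneration blocks gives
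\[
\Psi=(1-z)\langle A\rangle_0+\langle z^Y\rangle_0\,\frac{\langle A\rangle}{\langle1+z+\dots+z^{Y-1}\rangle}.
\]
As in Lemma \ref{lem:hol}, the right side is regular on the product of $J$ with a complex neighborhood of $(z,p)=(1,0)$. By \eqref{eq:V}, $\Psi(1,p,t)=V(\mu_p,t)$. Let $p^\pm:=(2\pm\beta)/4d$ and
\[
\Psi^{\ba}(z,t):=(p^+-p^-/z)\,\partial_{p_1}\cdots\partial_{p_N}\Psi(z,0,t).
\]
Then $\Psi^{\ba}$ is regular on $U\times J$ for some disc $U$ centered at $1$, and $\Psi^{\ba}(1,t)=g(\ba,t)$. We take the radius of $U$ smaller than $1-z_1$.

\emph{Step 2: a sum over clusters.} For $S\subset\{1,\dots,N\}$ let $(\bx_S,\ba_S)$ be the corresponding subcluster, and set $F=0$ for the empty one. Define
\[
F^c(\bx,\ba,z,t):=\sum_S(-1)^{N-|S|}F(\bx_S,\ba_S,z,t).
\]
We claim that
\begin{equation}\label{eq:cl}
\Psi^{\ba}(z,t)=\sum_{\bx\in\mathcal X}F^c(\bx,\ba,z,t),\qquad z\in(z_1,1),\ t\in J.
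\end{equation}
The $n$th term of $\Psi$ is a polynomial in $p$. Its coefficient of $p_1\cdots p_N$ is a sum, over distinct $x_1,\dots,x_N$, of the alternating sum over $S$ of the quenched expectations in the environments $(\bx_S,\ba_S)$. The alternating sum vanishes unless all $|x_i|\le n$. By the exponential decay in $n$, we may differentiate term by term and sum over $n$ first.

By \eqref{eq:res}, the sum over $n$ in the environment $(\bx,\ba)$ is
\[
\sum_jG'(0,x_j)z^{x_j\cdot e_1}\phi_j=\sum_{i,j}G_t(0,x_i)z^{x_i\cdot e_1}\,(I-K^z)^{-1}_{ij}\,\phi_j .
\]
Summing this over all translates of $\bx$ gives $F(\bx,\ba,z,t)$ times
\[
\sum_xG_t(0,x)z^{x\cdot e_1}=\frac1{(1-z)(p^+-p^-/z)}.
\]
The same holds for each subcluster, and \eqref{eq:cl} follows.

\emph{Step 3: clusters of large diameter.} Fix $\rho''\in(\rho',\rho)$ and a compact interval $B\subset(z_0,1)$. All estimates in this step are uniform for $t\in\overline{\cE_{\rho''}}$, $z\in B$ and values in $\mathcal K$.

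A set of $n\ge2$ sites with diameter $\Delta$ can be split into two nonempty parts at distance at least $\Delta/n$. By \eqref{eq:Kdecay}, $K^z$ is then block diagonal up to an error $Ce^{-c\Delta/n}$. By induction on $n$, the inverses $(I-K^z)^{-1}$ are uniformly bounded over all clusters of size $n<N$. Indeed, for large diameters this follows from the bound for the two parts. There are finitely many other sets of sites up to translation, and for these it holds because $\cE_\rho$ is $N$-free.

The same splitting gives $L_0$ such that $Z$ has no zero in $\overline{\cE_{\rho''}}$ for clusters of size $N$ and diameter greater than $L_0$. As $Z$ does not depend on $z$, we can fix $L_0$ independently of $B$. When $\Delta$ is large, each $F(\bx_S,\ba_S,z,t)$ is the sum of the contributions of the two parts, up to an error $Ce^{-c\Delta/N}$. These contributions cancel in the alternating sum, so $|F^c|\le Ce^{-c\Delta/N}$. Thus, for $L\ge L_0$, the series $\sum_{\mathcal X\setminus\mathcal X_L}F^c$ is holomorphic and uniformly bounded on $\cE_{\rho''}$.

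\emph{Step 4: continuation to $z=1$.} The function $\Psi^{\ba}-\sum_{\mathcal X_L}F^c$ is regular on $U\times J$, by \eqref{eq:pos}. By \eqref{eq:cl} and Step 3, its Chebyshev coefficients are $O((\rho'')^{-k})$, uniformly for $z$ in any compact interval $B\subset U\cap(0,1)$. Choose $B$ in Lemma \ref{lem:prop} so that $(\rho'')^\vartheta>\rho'$. Then $g(\ba,t)-\sum_{\mathcal X_L}F^c(\bx,\ba,1,t)$ extends to $\cE_{\rho'}$. Finally, $F^c-F$ involves only smaller clusters and is holomorphic on $\cE_\rho$. For $N=1$ the sum \eqref{eq:cl} has a single term, and we let $z\uparrow1$.
\end{proof}

\subsection{The poles do not cancel}
By \eqref{eq:pos} and compactness of $H$, the ellipse $\cE_\rho$ is $2$-free when $\rho$ is close to $1$. We state the next result in a form which also serves for Theorem \ref{thm2}; for Theorem \ref{thm1} only the case $m=0$ is needed.

Let $a_\pm:=\frac12(e_1\pm e_2)\in H^\circ$, and let $m$ be holomorphic on $\cE_\rho$. Define
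\begin{equation}\label{eq:gm}
g_m(\ba,t):=\sum_{\ba'}W(\ba')\,g(\ba',t).
\end{equation}
The sum runs over the $3^N$ ways of keeping each $a_i$ or replacing it by $a_+$ or $a_-$. The weight $W(\ba')$ is a product containing a factor $\pm m(t)g(a_i,t)$ for each $a_i$ which is replaced by $a_\pm$. In particular $g_0=g$.

\begin{proposition}\label{prop:nocancel}
Let $N\ge2$, and suppose that $\cE_\rho$ is $N$-free but not $(N+1)$-free. Then there is $\ba\in(H^\circ)^N$ such that $g_m(\ba,\cdot)$ does not extend to $\cE_\rho$.
\end{proposition}

\begin{proof}
There are $\bx^*\in\mathcal X$, $\ba\in(H^\circ)^N$, $\rho'<\rho$ and $t^*\in\cE_{\rho'}$ with $Z(\bx^*,\ba,t^*)=0$. By Hurwitz's theorem we may assume that $(a_N-e_1)\cdot\ell\ne0$. Define $\ba(\sigma,s)$ by
\[
a_i(\sigma,s):=e_1+\sigma(a_i-e_1)\quad(i<N),\qquad a_N(\sigma,s):=e_1+s(a_N-e_1).
\]
For real $(\sigma,s)$ near $(1,1)$, these values and $a_\pm$ lie in a fixed compact subset of $H^\circ$. Fix a large $L$ with $\bx^*\in\mathcal X_L$. By Proposition \ref{prop:cluster}, $g_m(\ba(\sigma,s),t)$ differs from the finite sum
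\[
\Sigma:=\sum_{\ba'}\sum_{\bx\in\mathcal X_L}W(\ba')\,F(\bx,\ba',1,t)
\]
by a function which extends to $\cE_{\rho'}$. It suffices to find such $(\sigma,s)$ for which the meromorphic function $\Sigma$ has a pole in $\cE_{\rho'}$.

For fixed $\sigma$, the poles of the terms in which the last value is replaced lie in a countable set which does not depend on $s$. In each of the other terms, separate the last index:
\[
I-K=\begin{pmatrix}I-K'&-\mathsf c\\-s\,\mathsf r&1-s\,\mathsf k\end{pmatrix},\qquad\phi=\begin{pmatrix}\phi'\\ s\,\phi_N\end{pmatrix}.
\]
Here $K'$, $\mathsf c$, $\mathsf r$, $\mathsf k$, $\phi'$ and $\phi_N$ do not depend on $s$. With $\mathsf R:=(I-K')^{-1}$, block elimination gives
\[
Z=\det(I-K')\,(1-s\zeta),\qquad F=\mathbf 1^{\mathsf T}\mathsf R\phi'+\frac{s\,u}{1-s\zeta},
\]
where
\[
\zeta:=\mathsf k+\mathsf r\mathsf R\mathsf c,\qquad u:=(1+\mathbf 1^{\mathsf T}\mathsf R\mathsf c)(\phi_N+\mathsf r\mathsf R\phi').
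\]
By these formulas and \eqref{eq:one}, $\mathsf R$, $\zeta$, $u$ and $W$ are meromorphic functions of $(\sigma,t)\in\C\times\cE_\rho$. They are holomorphic near $\{0,1\}\times\cE_\rho$, because $\cE_\rho$ is $N$-free.

Group the terms according to the function $\zeta(\sigma,t)$. Let $\zeta_1,\dots,\zeta_n$ be the distinct functions, with $\zeta_1$ that of the term with sites $\bx^*$ and no replacement. Let $C_j$ be the sum of $Wu$ over the $j$th group. Apart from a function holomorphic in $t$, these terms contribute
\begin{equation}\label{eq:groups}
\sum_{j=1}^n\frac{s\,C_j(\sigma,t)}{1-s\,\zeta_j(\sigma,t)}.
\end{equation}

We claim that $C_1$ is not identically zero. To see this, set $\sigma=0$. Every term with a replaced value has $W=0$, by \eqref{eq:one}. In every other term $K'$, $\mathsf c$ and $\phi'$ vanish, so that $Wu=\phi_N$, whatever the positions of the sites. Hence $C_1(0,t)$ is a positive integer multiple of $\phi_N$, which is nonzero on $J$.

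A nonzero meromorphic function on $\C\times\cE_\rho$ vanishes on an entire slice $\{\sigma\}\times\cE_\rho$ for at most countably many $\sigma$. So we can fix a real $\sigma$, as close to $1$ as we wish, for which none of $C_1(\sigma,\cdot)$ and $(\zeta_1-\zeta_j)(\sigma,\cdot)$, $j\ne1$, vanishes identically.

Now $\zeta_1(1,t^*)=1$, while $\zeta_1(1,\cdot)\ne1$ on $J$ by \eqref{eq:pos}. By Hurwitz's theorem, for every real $s$ near $1$ there is $t_s\in\cE_{\rho'}$ with $s\,\zeta_1(\sigma,t_s)=1$. Different $s$ give different $t_s$. For all but countably many $s$, the point $t_s$ therefore avoids the zeros of $C_1$, the zeros of the $\zeta_1-\zeta_j$, and the poles of the terms set aside above. At such a point the first term of \eqref{eq:groups} has a pole, and all other contributions to $\Sigma$ are holomorphic.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:concl}
Consider the family \eqref{eq:S}. Let $M\in\N$, and let $J\subset(0,1)$ have rational endpoints and length at most $1/4M$. Put
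\[
\mathcal F(J,M):=\big\{\mu\in\cM:\text{ for some }t_0\in J,\ |\partial_t^kV(\mu,t_0)|\le k!\,M^{k+1}\text{ for all }k\ge0\big\}.
\]
This set is closed, by Lemma \ref{lem:mom}. Every $\mu$ for which $V(\mu,\cdot)$ fails to be singular at some point belongs to one of these countably many sets. By Baire's theorem it suffices to show that each has empty interior.

Suppose not, and pick $\mu\in\cM_+$ in the interior of $\mathcal F(J,M)$. If $\mu'\in\cM_+\cap\mathcal F(J,M)$, then $V(\mu',\cdot)$ is analytic and so agrees on $J$ with its Taylor series at $t_0$. It therefore extends to $\cE_2$ with bound $2M$, and
\begin{equation}\label{eq:cheb}
|c_k(V(\mu',\cdot))|\le4M\,2^{-k}.
\end{equation}
Let $\mu_q:=(1-q)\mu+q\delta_{e_1}$. Choose $B=[q_0,2q_0]$, with $q_0>0$ so small that $\mu_q$ is in the interior of $\mathcal F(J,M)$ for $q\in B$. By Lemma \ref{lem:hol} there is a connected complex neighborhood $U$ of $[0,1]$ such that $V^{\ba}(\mu_q,t)$ is regular on $U\times J$ for \emph{every} $N$ and $\ba$.

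Fix $N$ and $\ba\in(H^\circ)^N$. For $q\in B$ and $p$ in a small cube $[0,p_0]^N$, the bound \eqref{eq:cheb} applies to $\mu'=\mu_q+\sum_ip_i(\delta_{a_i}-\delta_{e_1})$. Regard its Chebyshev coefficients as functions $u_k$ of $p$. By Lemma \ref{lem:hol} with a smaller $\eta$ and Cauchy's estimates, the norms $\|u_k\|_{C^{2N}}$ are bounded uniformly in $k$ and $q$. The Landau--Kolmogorov inequality on a cube,
\[
\|u\|_{C^N}\le C\,\|u\|_\infty^{1/2}\,\|u\|_{C^{2N}}^{1/2},
\]
then gives
\[
\sup_{q\in B}|c_k(V^{\ba}(\mu_q,\cdot))|=O(2^{-k/2}).
\]
Apply Lemma \ref{lem:prop} at $q=1$. It shows that $g(\ba,\cdot)$ extends to $\cE_\rho$ with $\rho=2^{\vartheta(U,B,1)/2}$. This ellipse does not depend on $N$ or $\ba$.

Decrease $\rho$ so that $\cE_\rho$ lies in $\cO$ and is $2$-free. By Proposition \ref{prop:zeros}, there is a largest $N$ for which it is $N$-free. Proposition \ref{prop:nocancel} with $m=0$ now gives a contradiction. \qed

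\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}\label{sec:2}

We work with the family \eqref{eq:S} and $\ell=e_2$. The walk is ballistic in direction $e_2$ exactly when $V>0$. Let $J_0:=[\epsilon_1,\epsilon_2]$ and $\chi:=\delta_{a_+}-\delta_{a_-}$, and write $\partial_\chi$ for the derivative in the direction $\chi$.

\subsection{The critical curve}
By \eqref{eq:one} and \eqref{eq:pos} we have $g(a_+,t)>0>g(a_-,t)$. So $\partial_\chi V(\delta_{e_1},t)>0$ on $J_0$. By Lemma \ref{lem:hol} we can fix a small $u>0$ such that $\partial_\chi V>0$, for $t\in J_0$, on the whole segment from $\delta_{e_1}$ to
\[
\mu_*:=(1-2u)\delta_{e_1}+u\,\delta_{a_+}+u\,\delta_{a_-}.
\]
On this segment $V=0$, by symmetry under reflection of the second coordinate.

Consider the laws
\begin{equation}\label{eq:nuh}
(1-y)\mu_*+y\mu+h\chi,\qquad 0\le y\le y_0,\quad|h|\le h_0,
\end{equation}
where $\mu$ is any probability measure on $H$. We choose $h_0\le u/4$ small, and then $y_0\le\frac12$ small. By Lemma \ref{lem:mom} and compactness, we can arrange that $\partial_hV>0$ for all these laws and all $t\in J_0$, and that $V$ has the sign of $h$ at $h=\pm h_0$. So $V$ vanishes at exactly one $h$.

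Denote this zero by $h_c(\mu,t)$ when $y=y_0$. By the implicit function theorem it is $C^\infty$ in $t$, with derivatives continuous in $(\mu,t)$. For $\mu\in\cM_+$ it is analytic in $t$, by Lemma \ref{lem:hol}. We show that $h_c(\mu,\cdot)$ is everywhere singular for generic $\mu\in\cM$. Theorem \ref{thm2} then follows, with $\nu_h$ given by \eqref{eq:nuh} for $y=y_0$.

\subsection{Reduction to a homogeneous environment}
Define $\mathcal F(J,M)$ as in Section \ref{sec:concl}, with $h_c$ in place of $V$ and with $J$ ranging over the dyadic subintervals of $J_0$ of length at most $1/4M$. Suppose that its interior contains some $\mu\in\cM_+$. Choose $\eta$ such that $\mu$ and $\mu_*$ are supported in $H_\eta$, and put
\[
\mu_q:=\mu_*+q_1(\mu-\mu_*)+q_2(\delta_{e_1}-\mu_*),\qquad q\in\C^2 .
\]
Along the broken line from $(y_0,0)$ through $(0,0)$ to $(0,1)$, the equation $V(\mu_q+h\chi,t)=0$ has a continuous solution $h(q,t)$, which is $0$ on the second segment. At this solution $\mu_q+h\chi$ is a probability measure and $\partial_\chi V>0$. By Lemma \ref{lem:hol} and the holomorphic implicit function theorem, $h$ extends to a regular function on $U\times J$, for some connected neighborhood $U\subset\C^2$ of the broken line. We may assume that $\mu_q+h\chi\in\cU(\eta,r)$, and that $|\partial_\chi V|$ is bounded below, on $U\times J$.

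Now add $\sum_ip_i(\delta_{a_i}-\delta_{e_1})$ to the law, and let $h^{\ba}(q,t)$ be the derivative $\partial_{p_1}\cdots\partial_{p_N}$ of the solution at $p=0$. Differentiating the equation gives
\begin{equation}\label{eq:fdb}
\sum_{S\subset\{1,\dots,N\}}\ \sum_\pi\ \big(\partial_\chi^{|\pi|}V^{\ba_S}\big)\prod_{S'\in\pi}h^{\ba_{S'}}=0,
\end{equation}
where $\pi$ runs over the partitions of the complement of $S$. Each $\partial_\chi^{|\pi|}V^{\ba_S}$ is a signed sum of functions $V^{\ba'}$, with $\ba'$ consisting of $\ba_S$ and $|\pi|$ values $a_\pm$. The function $h^{\ba}$ occurs only in the term $(\partial_\chi V)h^{\ba}$. By induction and Lemma \ref{lem:hol}, every $h^{\ba}$ is regular on the same set $U\times J$.

Choose a small real square $B\subset U$ close to $(y_0,0)$ on which $q_2>0$ and $q_1+q_2<y_0$. For $q\in B$ we have $\mu_q=(1-y_0)\mu_*+y_0\mu'$, where $\mu'\in\cM_+$ is close to $\mu$ and has an atom at $e_1$. The interpolation argument of Section \ref{sec:concl} therefore gives $\sup_B|c_k(h^{\ba})|=O(2^{-k/2})$. By Lemma \ref{lem:prop} there is one ellipse $\cE_\rho$ to which $h^{\ba}((0,1),\cdot)$ extends for all $N$ and $\ba$.

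\subsection{Conclusion of the proof}
From now on $q=(0,1)$, so that the law is $\delta_{e_1}$. Decrease $\rho$ so that $\cE_\rho\subset\cO$ is $2$-free and
\[
m(t):=-\big(g(a_+,t)-g(a_-,t)\big)^{-1}
\]
is holomorphic and nonzero on it. For $N=1$, equation \eqref{eq:fdb} reads $h^a=m\,g(a,\cdot)$.

By Proposition \ref{prop:zeros} there is a largest $N\ge2$ for which $\cE_\rho$ is $N$-free. By Proposition \ref{prop:cluster}, $g$ extends to $\cE_\rho$ whenever it has fewer than $N$ arguments. All the $h^{\ba_{S'}}$ extend as well. So every term of \eqref{eq:fdb} with $|S|+|\pi|<N$ extends to $\cE_\rho$.

In the remaining terms all the blocks of $\pi$ are singletons. By \eqref{eq:gm}, their sum is $(2d/\beta)\,g_m(\ba,\cdot)$. Hence $g_m(\ba,\cdot)$ extends to $\cE_\rho$ for all $\ba\in(H^\circ)^N$, which contradicts Proposition \ref{prop:nocancel}. This proves Theorem \ref{thm2}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
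Let $\R_{\mathrm{an},\exp}$ be the ordered field of real numbers, expanded by $\exp$ and by the restrictions to compact cubes of functions analytic near them. Van den Dries and Miller \cite{DM94} proved that it admits analytic cell decomposition. In particular, a function of one variable which is definable in this structure is analytic outside a finite set.

By permuting coordinates we may assume that the given direction is $e_2$. Take the family of Theorem \ref{thm2} with $\epsilon_2\le\epsilon_0$. On this family every observable is an analytic function of $(y,\epsilon,h)$ near the compact box where it is defined. An explicit condition thus defines a set of pairs $(\epsilon,h)$ which is definable in $\R_{\mathrm{an},\exp}$. If this set were $\{h>h_c(\epsilon)\}$, then $h_c$ would be definable, and hence analytic somewhere. This contradicts Theorem \ref{thm2}.

In the same way, take $\mu$ generic as in Theorem \ref{thm1}. An explicit formula for $v$ or for the direction of $v$ would make $v_2/v_1$ a definable function of $\epsilon\in[\epsilon_0/2,\epsilon_0]$. This contradicts Theorem \ref{thm1}.
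\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:3}

Smoothness on $[0,1-\epsilon)$ is contained in Lemma \ref{lem:mom}. For $\lambda>0$ we have $b(x)\in H_\lambda$. By Lemma \ref{lem:range} with $N=0$, the series \eqref{eq:V} then converge uniformly for complex values near $\lambda$, and $v$ is analytic there.

For the last claim take $\ell=e_1$, and let $\mathcal F(M)$ be the closed set of $\mu\in\cM$ such that $|\partial_t^kV(\mu,0)|\le k!\,M^{k+1}$ for all $k$. Let $J:=[0,\min\{1/4M,(1-\epsilon)/2\}]$. If $\mathcal F(M)$ had an interior point, the argument of Section \ref{sec:concl} would give an ellipse $\cE_\rho$ to which all the functions $g(\ba,\cdot)$ extend.

This ellipse is a complex neighborhood of $0$. Proposition \ref{prop:zeros} applies at $t_0=0$ with $i=1$ and $\xi_0=\xi_1=\xi_2=0$, since then $s_j(t)=t$ and $(2+t)^3-(2-t)^3$ has a simple zero at $0$. As before, this contradicts Proposition \ref{prop:nocancel}. So each $\mathcal F(M)$ is nowhere dense, and Baire's theorem completes the proof. \qed

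\end{document}
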